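\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Cn}{\mathbb C^n}
\newcommand{\dee}{\partial}
\newcommand{\deebar}{\overline\partial}
\newcommand{\dist}{\mathtt d}
\newcommand{\B}{\mathbf B}
\newcommand{\Sz}{\mathcal S}
\newcommand{\Hardy}{\mathcal H^2}
\newcommand{\K}{\mathcal K}
\newcommand{\Lev}{\mathcal L}
\DeclareMathOperator{\Av}{Av}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\bar}{\overline}

\begin{document}

\title[The Cauchy--Szeg\H o projection]{The Cauchy--Szeg\H o projection
for $C^2$ domains in $\Cn$ without singular integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lanzani and Stein that the
Cauchy--Szeg\H o projection of a strongly pseudoconvex domain of class $C^2$,
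taken with respect to any positive continuous density, is bounded on $L^p$ for
$1<p<\infty$. The proof uses only absolutely convergent integrals and a
covering lemma.
\end{abstract}
\maketitle

\section{Introduction}

This paper gives an elementary proof of the $L^p$-regularity of the
Cauchy--Szeg\H o projection for strongly pseudoconvex domains of class $C^2$.
The theorem is due to Lanzani and Stein \cite{LS17}, who derived it from the
$L^p$-theory of a family of singular Cauchy integrals. We show that no such
theory is needed: orthogonality alone supplies a local estimate that is strong
enough for every $p$.

\subsection{Background}
Let $D\subset\Cn$ be a bounded domain with boundary $bD$ and surface measure
$d\sigma$. Let $\omega$ be a strictly positive continuous function on $bD$,
and put $d\mu=\omega\,d\sigma$. We write $A(D)$ for the functions that are
holomorphic in $D$ and continuous on $\bar D$, and $\Hardy$ for the closure of
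their boundary values in $L^2(bD,d\mu)$. The Cauchy--Szeg\H o projection
$\Sz=\Sz_\omega$ is the orthogonal projection of $L^2(bD,d\mu)$ onto $\Hardy$.

\smallskip
$\bullet$ For the disc with arc length, the boundedness of $\Sz$ on $L^p$ is
M.~Riesz's theorem; rough planar domains are treated in \cite{LS04}. For smooth
strongly pseudoconvex domains it follows from the description of the kernel of
$\Sz$, see \cite{F}, \cite{BS}, \cite{PS}. Kerzman and Stein \cite{KS1},
\cite{KS2} found another route, which compares $\Sz$ with an explicit Cauchy
transform $\mathcal C$ through the identity
\begin{equation}\label{E:KS}
\Sz\,(I+\mathcal C-\mathcal C^*)=\mathcal C .
\end{equation}

$\bullet$ When $D$ is only of class $C^2$, the kernel of
$\mathcal C-\mathcal C^*$ need not be integrable. The proof in \cite{LS17}
smooths the second derivatives of the defining function to obtain a family
$\{\mathcal C_\epsilon\}$, and bounds each member by the $T(1)$ theorem. It then
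truncates these operators and applies the $T(1)$ theorem again, to show that
their skew-adjoint parts have small norm. This settles the case of the
Leray--Levi measure, and a further commutator argument reaches general $\omega$.
The later weighted estimates of Wagner and Wick \cite{WW} and of Duong,
Lanzani, Li and Wick \cite{DLLW} also rest on \eqref{E:KS} and on the
boundedness of the Cauchy transforms. We know of no earlier proof that avoids
this boundedness.

\subsection{Main result}
We prove the theorem of \cite{LS17} in full.

\smallskip
{\em Let $D\subset\Cn$, $n\geq2$, be a bounded strongly pseudoconvex domain of
class $C^2$, and let $\omega$ be strictly positive and continuous on $bD$. Then
$\Sz_\omega$ is bounded on $L^p(bD,\omega\,d\sigma)$ for $1<p<\infty$.}
\smallskip

The proof has three steps.

\smallskip
{\em Step 1: A commutator identity.}\quad
We work near one boundary point $x$ at a time. We can therefore freeze the
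quadratic part of the Levi polynomial at $x$, and no smoothing is required. Let
$\mathcal C$ be the resulting Cauchy integral, and let $\psi$ be a real cut-off
function for a small ball about $x$. If $u\in\Hardy$ and $v\perp\Hardy$, then
up to a harmless error
\begin{equation}\label{E:idea}
(\psi u,v)=([\psi,\mathcal C]u,v),
\end{equation}
because $\mathcal C(\psi u)$ is essentially holomorphic. Only the commutator
occurs here, and its kernel is integrable.

\smallskip
{\em Step 2: Small oscillation.}\quad
Suppose $f$ is small near $x$ in comparison with $F=\Sz f$. We have
$F\in\Hardy$ and $F-f\perp\Hardy$. Constants belong to $\Hardy$, and near $x$
they are also close to functions orthogonal to $\Hardy$. So we can use
\eqref{E:idea} with $u=F-c$ and with $v$ close to $u$. The left side is then
about $\int\psi|F-c|^2$. The right side has small real part, because the
commutator of a real function with a Hermitian kernel is skew-adjoint, and the
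Cauchy kernel is nearly Hermitian. Thus $F$ is close to a constant on the ball.

\smallskip
{\em Step 3: Level sets.}\quad
A covering argument turns Step 2 into the $L^p$ bound for $p>2$, and duality
gives $p<2$.

\smallskip
All densities $\omega$ are treated at once. We use no $T(1)$ theorem, no
Calder\'on--Zygmund theory, no approximating family of kernels, and no
inversion of operators. Accordingly, the argument does not reprove the $L^p$
bounds for the Cauchy transforms themselves that are also found in \cite{LS17}.

Several ingredients are borrowed. Kernels built from the Levi polynomial go
back to Henkin \cite{He} and Ram\'\i rez \cite{Ram}. Their near symmetry, the
use of skew-adjointness, and the correction by a $\deebar$-problem come from
\cite{KS1}, \cite{KS2}. The geometric and kernel estimates in Part I are
variants of those in \cite{LS17}; we prove all that we use. Step 3 is the
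method of Caffarelli and Peral \cite{CP} (see also Shen \cite{Sh}), in the
stopping-radius form of Acerbi and Mingione \cite{AM}. What we believe to be
new is Step 2, and its use in place of \eqref{E:KS}.

\subsection{Organization of the paper}
Part I carries out Step 1. Section \ref{S:2} contains the boundary geometry,
and Section \ref{S:3} the kernel estimates and the commutator identity. Part II,
which is Section \ref{S:4}, carries out Steps 2 and 3. The results quoted
without proof are classical: the Cauchy--Fantappi\`e formula, the positivity of
the Leray--Levi measure, H\"ormander's solution of the $\deebar$-problem,
Schur's test, and the theorems of Vitali and Lebesgue for doubling measures.

\section*{Part I: The Cauchy integral}

\section{The boundary geometry and the denominator $g$}\label{S:2}

We fix $\rho\in C^2(\Cn)$ that is negative in $D$, positive off $\bar D$,
constant outside a large ball, and strictly plurisubharmonic with
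$\nabla\rho\neq0$ near $bD$. Subscripts on $\rho$ denote complex derivatives,
and $\langle\dee\rho(w),\xi\rangle=\sum\rho_j(w)\xi_j$. Norms and the inner
product $(\cdot,\cdot)$ refer to $d\mu$.

Unless we say otherwise, implied constants depend only on $D$, $\rho$ and
$\omega$. The symbol $\eta(s)$ stands for a bounded increasing function,
depending on the same data, that tends to $0$ as $s\to0$. Like a constant, it
may change from one occurrence to the next.

\subsection{The quasi-distance}
For $w,z\in\Cn$ and $x\in bD$ set
\begin{gather*}
\ell(w,z)=\langle\dee\rho(w),w-z\rangle,\qquad
\dist(w,z)=\big(|\ell(w,z)|+|w-z|^2\big)^{1/2},\\
\B_r(x)=\{z\in bD:\ \dist(x,z)<r\}.
\end{gather*}
We shall need the following difference estimate for several functions $E$ on
$\Cn\times\Cn$:
\begin{equation}\label{E:diff}
|E(w,z)-E(w,y)|+|E(z,w)-E(y,w)|\lesssim \dist(y,z)^2+\dist(y,z)\,|w-y| .
\end{equation}

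\begin{Prop}\label{P:geom}\quad
\begin{itemize}
\item[(a)] The estimate \eqref{E:diff} holds for $E=\ell$, for $E=\dist^2$, and
for every $E$ of class $C^1$ with $|\nabla E(w,z)|\lesssim|w-z|$.
\item[(b)] $\dist(w,z)\approx\dist(z,w)$ and
$\dist(w,z)\lesssim\dist(w,y)+\dist(y,z)$.
\item[(c)] $\mu(\B_r(x))\approx r^{2n}$ for $x\in bD$ and $0<r\leq1$.
\end{itemize}
\end{Prop}

\begin{proof}
For $\ell$, use the Lipschitz continuity of $\dee\rho$ and the identities
\begin{align*}
\ell(w,z)-\ell(w,y)&=\ell(y,z)+\langle\dee\rho(w)-\dee\rho(y),y-z\rangle,\\
\ell(z,w)-\ell(y,w)&=-\ell(y,z)+\langle\dee\rho(z)-\dee\rho(y),z-w\rangle .
\end{align*}
The last case of (a) is the mean value theorem. It covers $|w-z|^2$, and hence
$\dist^2$ satisfies \eqref{E:diff}. For $E=\dist^2$, the second term in
\eqref{E:diff} with $w=y$ gives the first claim in (b), and the first term
gives the other claim.

For (c), take unitary coordinates $(z',z_n)$ centered at $x$ in which the
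tangent plane is $\{\Im z_n=0\}$. Near $x$ the boundary is a graph over this
plane, on which $|\Im z_n|\lesssim|z'|^2+|\Re z_n|^2$. Since
$|\ell(x,z)|\approx|z_n|$, we get $\dist(x,z)^2\approx|\Re z_n|+|z'|^2$ there,
uniformly in $x$. This gives (c).
\end{proof}

Thus $\mu$ is doubling, and $\mu(\B_s(x))\lesssim s^{2n}$ for all $s>0$. For
any $z\in\Cn$, the set $\{w\in bD:\dist(w,z)<s\}$ lies in a boundary ball of
radius $O(s)$, by (b). Summing over dyadic shells, we obtain
\begin{equation}\label{E:near}
\int_{\dist(w,z)<s}\dist(w,z)^{-2n+1}\,d\mu(w)\lesssim s,\qquad z\in\Cn .
\end{equation}
In the same way, if $\int_{\B_s(x)}|\phi|\,d\mu\lesssim s^{2n}$ for all
$s\geq R$, then
\begin{equation}\label{E:far}
\int_{bD\setminus\B_R(x)}\frac{|\phi(w)|\,d\mu(w)}{\dist(x,w)^{2n+1}}
\lesssim\frac1R,\qquad
\int_{bD\setminus\B_R(x)}\frac{|\phi(w)|\,d\mu(w)}{\dist(x,w)^{2n-1/2}}
\lesssim1 .
\end{equation}

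The cut-off function attached to $\B_r(x)$ is
\begin{equation}\label{E:psi}
\psi(z)=\max\{0,\ 1-r^{-2}\dist(x,z)^2\},\qquad z\in\Cn .
\end{equation}
It vanishes when $|z-x|\geq r$, is at least $3/4$ on $\B_{r/2}(x)$, and
satisfies
\begin{equation}\label{E:psilip}
|\psi(z)-\psi(w)|\lesssim r^{-1}\dist(w,z).
\end{equation}
To see this we may assume that $\dist(w,z)\leq r$ and, by symmetry, that
$\psi(w)>0$. Then $|x-w|<r$, and \eqref{E:diff} gives
$|\dist(x,z)^2-\dist(x,w)^2|\lesssim r\,\dist(w,z)$.

\subsection{The function $g$}
Fix $x\in bD$. The objects defined from here on depend on $x$, but all bounds
are uniform in $x$. Put
\[
Q(\xi)=\frac12\sum_{j,k}\rho_{jk}(x)\xi_j\xi_k,\qquad
H(\xi)=\sum_{j,k}\rho_{j\bar k}(x)\xi_j\bar\xi_k,
\]
and $\Lev(w,z)=\ell(w,z)-Q(w-z)$. Since its quadratic coefficients are frozen
at $x$, the function $\Lev$ is of class $C^1$ in $w$. If $|w-x|\leq s$ and
$|z-x|\leq s$, Taylor's formula for $\rho$ and for the $\rho_j$ gives
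\begin{align}
2\Re\Lev(w,z)&=\rho(w)-\rho(z)+H(w-z)+O(\eta(s)|w-z|^2),\label{E:T1}\\
\Lev(w,z)+\Lev(z,w)&=H(w-z)+O(\eta(s)|w-z|^2).\label{E:T2}
\end{align}
Interchange $w$ and $z$ in \eqref{E:T1} and subtract from \eqref{E:T2}. The
result is
\begin{equation}\label{E:herm}
\big|\Lev(w,z)-\bar{\Lev(z,w)}\big|\lesssim\eta(s)|w-z|^2,
\qquad w,z\in\B_s(x).
\end{equation}
As $H$ is positive definite, \eqref{E:T1} also provides $\tau,c_0\in(0,1)$,
independent of $x$, such that
$\Re\Lev(w,z)\geq\frac12(\rho(w)-\rho(z))+c_0|w-z|^2$ whenever $w$ and $z$ are
within Euclidean distance $3\tau$ of $x$.

Let $\chi$ be a smooth function of $w-z$ with $0\leq\chi\leq1$, equal to $1$
for $|w-z|\leq\tau$ and to $0$ for $|w-z|\geq2\tau$. Define
\[
g(w,z)=\chi\,\Lev(w,z)+(1-\chi)|w-z|^2 .
\]
Call a pair $(w,z)$ {\em admissible} if $w\in bD$ and at least one of $|w-x|$,
$|z-x|$ is at most $\tau$. For such pairs,
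\begin{equation}\label{E:pos}
\Re g(w,z)\geq c_0|w-z|^2-\tfrac12\max\{\rho(z),0\}.
\end{equation}
The difference $g-\ell$ vanishes on the diagonal and has gradient $O(|w-z|)$.
Therefore $g$ satisfies \eqref{E:diff}, and $g=\ell+O(|w-z|^2)$. Together with
\eqref{E:pos} this shows that
\begin{equation}\label{E:size}
|g(w,z)|\approx\dist(w,z)^2\qquad\text{for admissible pairs with }z\in\bar D .
\end{equation}

\section{The Cauchy kernel and its commutator}\label{S:3}

\subsection{A Cauchy--Fantappi\`e kernel}
The Leray--Levi measure $d\lambda$ is the restriction to $bD$ of the form
$(2\pi i)^{-n}\dee\rho\wedge(\deebar\dee\rho)^{n-1}$. Its density with respect
to $d\sigma$ is a positive constant times $|\nabla\rho|$ times the determinant
of the Levi form \cite[Lemma VII.3.9]{Ra}. Hence
\[
d\lambda=\Lambda\,d\mu,\qquad\text{with $\Lambda$ continuous and strictly
positive.}
\]
We have $g=\langle G,w-z\rangle$, where $G$ is the $(1,0)$-form
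\[
G=\chi\Big[\dee\rho(w)-\frac12\sum_{j,k}\rho_{jk}(x)(w_k-z_k)\,dw_j\Big]
+(1-\chi)\sum_j(\bar w_j-\bar z_j)\,dw_j .
\]
Define $a(w,z)$ and $C(w,z)$ by
\[
(2\pi i)^{-n}\,G\wedge(\deebar_wG)^{n-1}\big|_{bD}=a(w,z)\,d\lambda(w),
\qquad C(w,z)=\frac{a(w,z)}{g(w,z)^n}.
\]
The function $a$ and all its $z$-derivatives are jointly continuous in
$(x,w,z)$. Where $|w-z|<\tau$ we have $\deebar_wG=\deebar\dee\rho$, so there $a$
and $g$ are holomorphic in $z$, and $a(w,w)=1$. In particular
\begin{equation}\label{E:a}
a(w,z)=1+O(|w-z|),\qquad w\in bD,\ z\in\bar D .
\end{equation}

The Cauchy--Fantappi\`e formula (\cite[Chapter IV, \S3]{Ra}, \cite{LS13})
states that if $z\in D$, and if $G(\cdot,z)$ is a $(1,0)$-form of class $C^1$
with $\langle G,w-z\rangle\neq0$ for $w\in bD$, then every $u\in A(D)$ satisfies
\[
u(z)=\frac1{(2\pi i)^{n}}\int_{bD}u\,
\frac{G\wedge(\deebar_wG)^{n-1}}{\langle G,w-z\rangle^{n}} .
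\]
By \eqref{E:pos} it applies to our $G$ when $|z-x|\leq\tau$. Thus
\begin{equation}\label{E:CF}
u(z)=\int_{bD}C(w,z)u(w)\,d\lambda(w),\qquad z\in D,\ |z-x|\leq\tau .
\end{equation}

\begin{Prop}\label{P:kernel}
There is a constant $N_0\geq 2$ for which the following hold.
\begin{itemize}
\item[(i)] $|C(w,z)|\lesssim\dist(w,z)^{-2n}$ for admissible pairs with
$z\in\bar D$.
\item[(ii)] $|C(w,z)-\bar{C(z,w)}|\lesssim\eta(s)\,\dist(w,z)^{-2n}$ for
$w,z\in\B_s(x)$ and $s\leq\tau/2$.
\item[(iii)] If $r\leq\tau$, $z\in\B_r(x)$ and $w\in bD\setminus\B_{N_0r}(x)$,
then
\[
|C(w,z)-C(w,x)|+|C(z,w)-C(x,w)|\lesssim
\frac{r}{\dist(x,w)^{2n+1}}+\frac{\eta(r)}{\dist(x,w)^{2n-1/2}} .
\]
\end{itemize}
\end{Prop}

\begin{proof}
Part (i) follows from \eqref{E:size}. For the rest we use the inequality
$|\alpha^{-n}-\beta^{-n}|\leq n|\alpha-\beta|\min\{|\alpha|,|\beta|\}^{-n-1}$.
In (ii) we have $g=\Lev$, so the claim follows from \eqref{E:herm},
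\eqref{E:size} and \eqref{E:a}.

In (iii), if $N_0$ is large, the four values of $g$ have modulus comparable to
$\dist(x,w)^2$. By \eqref{E:diff}, replacing $z$ by $x$ changes $g$ by
$O(r\,\dist(x,w))$. This accounts for the first term on the right. The change
in $a$ is $O(\eta(r))$ by uniform continuity, and it is $O(\dist(x,w))$ by
\eqref{E:a}. The geometric mean of these two bounds gives the second term.
\end{proof}

\subsection{The commutator and its correction}
Let $r<\tau$, let $\psi$ be the cut-off function \eqref{E:psi}, and set
\[
K(w,z)=(\psi(z)-\psi(w))\,C(w,z),\qquad
\K u(z)=\int_{bD}K(w,z)u(w)\,d\lambda(w).
\]
We take $K=0$ when $\psi(z)=\psi(w)=0$, so that only admissible pairs occur. By
\eqref{E:psilip} and Proposition \ref{P:kernel}(i),
\begin{equation}\label{E:K}
|K(w,z)|\lesssim r^{-1}\dist(w,z)^{-2n+1},\qquad w\in bD,\ z\in\bar D .
\end{equation}
By \eqref{E:near} and Schur's test, the kernel $|K|$ defines a bounded operator
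on $L^2(bD)$. Moreover $\K u$ is continuous on $\bar D$ when $u$ is bounded.
Indeed $K(w,\cdot)$ is continuous on $\bar D\setminus\{w\}$, and by
\eqref{E:near} the functions $K(\cdot,z)$, $z\in\bar D$, are uniformly
integrable.

Fix $\Omega=\{\rho<t_*\}$, with $0<t_*\leq c_0\tau^2/4$ so small that $\Omega$
is a bounded pseudoconvex neighborhood of $\bar D$. H\"ormander's theorem
\cite[Theorem 2.2.3]{Ho} says that for each bounded smooth $\deebar$-closed
$(0,1)$-form $\alpha$ on $\Omega$ there is a function $\beta$, necessarily
smooth, with $\deebar\beta=\alpha$ and
$\|\beta\|_{L^2(\Omega)}\lesssim\|\alpha\|_{L^2(\Omega)}$. Applying the
Bochner--Martinelli formula to $\beta$ times a fixed cut-off function, we get
\begin{equation}\label{E:dbar}
\sup_{\bar D}|\beta|\lesssim\sup_\Omega|\alpha| .
\end{equation}

Here is the precise form of \eqref{E:idea}.

\begin{Prop}\label{P:comm}
If $u\in\Hardy$ and $v\perp\Hardy$, then
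\[
|(\psi u-\K u,v)|\lesssim
\bigg(\Big|\int\psi u\,d\lambda\Big|+\eta(r)\int\psi|u|\,d\lambda\bigg)
\|v\|_{L^1}.
\]
\end{Prop}

\begin{proof}
Both sides are continuous in $u\in L^2$, so we may assume $u\in A(D)$. The
function $\Phi=\psi u-\K u$ is continuous on $\bar D$. By \eqref{E:CF}, which
we need only where $\psi(z)\neq0$,
\[
\Phi(z)=\int_{bD}C(w,z)\psi(w)u(w)\,d\lambda(w),\qquad z\in D .
\]
For $w\in bD$ with $|w-x|\leq\tau$, and for $z\in\bar\Omega$, put
\[
\theta(w,z)=
\begin{cases}
\deebar_zC(w,z)&\text{if }|w-z|>\tau/2,\\
0&\text{if }|w-z|<\tau .
\end{cases}
\]
In the first case $\Re g\geq c_0\tau^2/8$ by \eqref{E:pos}. The two definitions
agree on the overlap, where $C$ is holomorphic in $z$. So $\theta$ is smooth and
$\deebar$-closed in $z$, and it is jointly continuous in $(x,w,z)$ on a compact
set. It follows that $|\theta|\lesssim1$, and that
$|\theta(w,z)-\theta(x,z)|\lesssim\eta(r)$ when $|w-x|\leq r$. Hence the form
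$\alpha(z)=\int\theta(w,z)\psi(w)u(w)\,d\lambda(w)$ is smooth and
$\deebar$-closed on $\Omega$, equals $\deebar\Phi$ in $D$, and satisfies
\[
\sup_\Omega|\alpha|\lesssim
\Big|\int\psi u\,d\lambda\Big|+\eta(r)\int\psi|u|\,d\lambda .
\]
Take $\beta$ as in \eqref{E:dbar}. Then $\Phi-\beta\in A(D)$, so
$(\Phi,v)=(\beta,v)$, and the proposition follows.
\end{proof}

\section*{Part II: The Cauchy--Szeg\H o projection}

\section{$L^p$-regularity of the projection}\label{S:4}

\subsection{Statement of the main results}
Recall that $D$ is bounded, strongly pseudoconvex and of class $C^2$, and that
$d\mu=\omega\,d\sigma$ with $\omega$ continuous and strictly positive.

\begin{Thm}[Main Theorem]\label{T:main}
For each $1<p<\infty$ there is a constant $C_p=C_p(D,\omega)$ such that
$\|\Sz f\|_{L^p}\leq C_p\|f\|_{L^p}$ for all $f\in L^2\cap L^p$. Thus $\Sz$
defines a bounded operator on $L^p(bD,d\mu)$.
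\end{Thm}

The theorem is a consequence of the following local estimate. We write
$\Av_B\phi=\mu(B)^{-1}\int_B\phi\,d\mu$.

\begin{Prop}\label{P:osc}
There is a constant $C_0\geq1$ with the following property. For every
$\epsilon>0$ there are $\delta,r_0\in(0,1)$ such that, if $f\in L^2$,
$F=\Sz f$, $x\in bD$, $0<r\leq r_0$, and
\begin{equation}\label{E:hyp}
\Av_{\B_s(x)}|F|^2\leq1\quad\text{and}\quad\Av_{\B_s(x)}|f|^2\leq\delta^2
\qquad\text{for all }s\geq r,
\end{equation}
then there is a number $c$ with $|c|\leq C_0$ and
$\Av_{\B_{r/2}(x)}|F-c|^2\leq\epsilon$.
\end{Prop}

\subsection{Proof of Theorem \ref{T:main}}
We grant Proposition \ref{P:osc} for the moment. By Proposition \ref{P:geom},
$(bD,\dist,\mu)$ is a space of homogeneous type \cite[Chapter III]{CW}. So
Lebesgue's differentiation theorem holds, and so does Vitali's lemma: there is
$\kappa\geq1$ such that each family of balls with bounded radii has a countable
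disjoint subfamily whose $\kappa$-fold dilates cover the union of the family.

Since $\Sz$ is self-adjoint, it is enough to treat $p>2$. Let $0\neq f\in L^p$
and $F=\Sz f$. Let $\epsilon>0$, to be chosen, and take $\delta$ and $r_0$ from
Proposition \ref{P:osc}. Put
\[
h=\max\{|F|,\,|f|/\delta\},\qquad r_1=\frac{r_0}{2\kappa},\qquad
t_0^2=\frac{\|h\|_{L^2}^2}{\inf_x\mu(\B_{r_1}(x))}.
\]
Because $\|F\|_{L^2}\leq\|f\|_{L^2}$, we have
$t_0\leq C_\epsilon\|f\|_{L^2}$. Write
$\mathcal I_\phi(t)=\int_{|\phi|>t}|\phi|^2\,d\mu$ and $M=2C_0$. We claim that
\begin{equation}\label{E:level}
\mathcal I_F(Mt)\leq C_1\,\epsilon\,
\big(\mathcal I_F(t/2)+\mathcal I_{f/\delta}(t/2)\big),\qquad t\geq t_0,
\end{equation}
with $C_1$ independent of $\epsilon$.

For almost every $x$ with $|F(x)|>t$, the set of radii $s$ with
$\Av_{\B_s(x)}h^2>t^2$ is non-empty, and it is bounded by $r_1$ since
$t\geq t_0$. Choose a radius in this set that exceeds half its supremum.
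Vitali's lemma selects from the resulting balls a disjoint family
$B_i=\B_{s_i}(x_i)$, such that the balls $B_i^*=\B_{\kappa s_i}(x_i)$ cover
almost all of $\{|F|>t\}$. By construction $\Av_{B_i}h^2>t^2$, while
$\Av_{\B_s(x_i)}h^2\leq t^2$ for all $s\geq2s_i$.

We may therefore apply Proposition \ref{P:osc} to $f/t$, with $x=x_i$ and
$r=2\kappa s_i$. It gives numbers $c_i$ with $|c_i|\leq C_0t$ and
$\int_{B_i^*}|F-c_i|^2\,d\mu\lesssim\epsilon\,t^2\mu(B_i)$. Where $|F|>Mt$ we
have $|F|\leq2|F-c_i|$. Hence
\[
\mathcal I_F(Mt)\lesssim\epsilon\sum_it^2\mu(B_i).
\]
On the other hand,
\[
t^2\mu(B_i)<\int_{B_i}h^2\,d\mu\leq
\int_{B_i\cap\{h>t/2\}}h^2\,d\mu+\frac{t^2}4\,\mu(B_i).
\]
So $\sum t^2\mu(B_i)\leq\frac43\,\mathcal I_h(t/2)$. Since
$\mathcal I_h\leq\mathcal I_F+\mathcal I_{f/\delta}$, this proves
\eqref{E:level}.

Now let $J(T)=(p-2)\int_0^Tt^{p-3}\mathcal I_F(t)\,dt$. Then
$J(T)\leq T^{p-2}\|f\|_{L^2}^2<\infty$, and $J(T)$ increases to
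$\|F\|_{L^p}^p$ as $T\to\infty$. Multiply \eqref{E:level} by $(p-2)t^{p-3}$ and
integrate over $t_0<t<T$. This yields
\[
J(MT)\leq J(Mt_0)+C_1\epsilon\,(2M)^{p-2}
\big(J(MT)+\delta^{-p}\|f\|_{L^p}^p\big).
\]
Choose $\epsilon$ so that $C_1\epsilon(2M)^{p-2}=1/2$, absorb the term $J(MT)$,
and let $T\to\infty$. We obtain
\[
\|F\|_{L^p}^p\leq2(Mt_0)^{p-2}\|f\|_{L^2}^2+\delta^{-p}\|f\|_{L^p}^p
\leq C_p^p\,\|f\|_{L^p}^p .\qquad\qed
\]

\subsection{Proof of Proposition \ref{P:osc}}
We first observe that, locally, constants are almost orthogonal to $\Hardy$.

\begin{Lem}\label{L:e}
For each $x\in bD$ there is a function $e\perp\Hardy$ with $|e|\lesssim1$ on
$bD$, and $|e-1|\lesssim\eta(s)$ on $\B_s(x)$ for all $s>0$.
\end{Lem}

\begin{proof}
Let $\nu=(\nu_1,\dots,\nu_n)\in\Cn$ be the outer unit normal. For $u\in A(D)$
the divergence theorem, applied on $\{\rho<-t\}$ with $t\downarrow0$, gives
$\int_{bD}u\,\nu_j\,d\sigma=2\int_D\dee u/\dee\bar w_j\,dV=0$. So we may take
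\[
e(w)=\frac{\omega(x)}{\omega(w)}\sum_j\nu_j(x)\,\bar{\nu_j(w)} .\qedhere
\]
\end{proof}

Assume now \eqref{E:hyp} with $\delta<1$, and write $\B_s=\B_s(x)$. Let
$N\geq N_0$ be a parameter, and put $R=Nr$. We take $r$ so small that
$R\leq\tau/2$ and $|e-1|\leq1/2$ on $\B_r$. The implied constants below do not
depend on $N$, $\delta$ or $r$.

\smallskip
{\em Choice of $u$ and $v$.}\quad With $\psi$ as in \eqref{E:psi}, set
\[
c=\frac{\int\psi F\,d\lambda}{\int\psi\,d\lambda},\qquad
c'=\frac{\int\psi\,(F-f)\,d\mu}{\int\psi\,e\,d\mu},\qquad
u=F-c,\qquad v=F-f-c'e .
\]
Then $u\in\Hardy$, $v\perp\Hardy$, and
\begin{equation}\label{E:mean}
\int\psi u\,d\lambda=0,\qquad\int\psi\bar v\,d\mu=0 .
\end{equation}
Both denominators have modulus comparable to $r^{2n}$, so \eqref{E:hyp} gives
$|c|+|c'|\lesssim1$. This fixes $C_0$, and it also gives
\begin{equation}\label{E:uv}
\|u\|_{L^2(\B_s)}+\|v\|_{L^2(\B_s)}\lesssim s^n\qquad\text{for }s\geq r .
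\end{equation}
In particular $\|v\|_{L^1}\lesssim1$. On $\B_r$ we have
$\Lambda=\Lambda(x)+O(\eta(r))$ and $e=1+O(\eta(r))$. Hence $c$ and $c'$ both
differ from $\int\psi F\,d\mu/\int\psi\,d\mu$ by $O(\delta+\eta(r))$. Since
$u-v=f+(c'-c)+c'(e-1)$, we conclude that
\begin{equation}\label{E:close}
\|u-v\|_{L^2(\B_R)}\lesssim(\delta+\eta(R))\,R^n .
\end{equation}

By Proposition \ref{P:comm} and \eqref{E:mean},
$(\psi u,v)=(\K u,v)+O(\eta(r)r^{2n})$. With \eqref{E:uv} and \eqref{E:close}
this gives
\begin{equation}\label{E:energy}
\int\psi|u|^2\,d\mu=\Re(\K u,v)+O\big((\delta+\eta(R))R^{2n}\big).
\end{equation}
The kernel $K(w,z)$ vanishes unless $w$ or $z$ lies in $\B_r$. So the
absolutely convergent integral
\[
(\K u,v)=\iint K(w,z)\,u(w)\,\bar{v(z)}\,d\lambda(w)\,d\mu(z)
\]
splits as $I+II+III$. The three regions are $\{z\in\B_r,\ w\notin\B_R\}$,
$\{w\in\B_r,\ z\notin\B_R\}$ and $\B_R\times\B_R$.

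\smallskip
{\em The far terms.}\quad The two conditions \eqref{E:mean} allow us to write
\begin{align*}
I&=\int_{bD\setminus\B_R}u(w)\int_{\B_r}\big(C(w,z)-C(w,x)\big)
\psi(z)\bar{v(z)}\,d\mu(z)\,d\lambda(w),\\
II&=-\int_{bD\setminus\B_R}\bar{v(z)}\int_{\B_r}\big(C(w,z)-C(x,z)\big)
\psi(w)u(w)\,d\lambda(w)\,d\mu(z).
\end{align*}
By Proposition \ref{P:kernel}(iii), \eqref{E:uv} and \eqref{E:far},
\begin{equation}\label{E:farterms}
|I|+|II|\lesssim r^{2n}\big(N^{-1}+\eta(r)\big).
\end{equation}

{\em The near term.}\quad By \eqref{E:near} and Schur's test, the kernel
$r^{-1}\dist(w,z)^{-2n+1}$ has norm $O(R/r)=O(N)$ on $L^2(\B_R)$. In $III$ we
replace $v$ by $u$, and $d\lambda(w)$ by $\Lambda(x)\,d\mu(w)$. In view of
\eqref{E:K}, \eqref{E:uv} and \eqref{E:close},
\[
III=\Lambda(x)\,Z+O\big(N(\delta+\eta(R))R^{2n}\big),
\]
where
\[
Z=\iint_{\B_R\times\B_R}K(w,z)\,u(w)\,\bar{u(z)}\,d\mu(w)\,d\mu(z).
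\]
Interchange $w$ and $z$ in $\bar Z$. Since $\psi$ is real, we find that
\[
2\Re Z=\iint_{\B_R\times\B_R}(\psi(z)-\psi(w))
\big(C(w,z)-\bar{C(z,w)}\big)\,u(w)\,\bar{u(z)}\,d\mu(w)\,d\mu(z).
\]
By \eqref{E:psilip} and Proposition \ref{P:kernel}(ii), the kernel here is
$O\big(\eta(R)\,r^{-1}\dist(w,z)^{-2n+1}\big)$. So
$|\Re Z|\lesssim N\eta(R)R^{2n}$. As $\Lambda(x)$ is real,
\begin{equation}\label{E:nearterm}
|\Re III|\lesssim N(\delta+\eta(R))\,R^{2n}.
\end{equation}

{\em Conclusion.}\quad Insert \eqref{E:farterms} and \eqref{E:nearterm} in
\eqref{E:energy}, and recall that $\psi\geq3/4$ on $\B_{r/2}$. We obtain
\[
\Av_{\B_{r/2}}|F-c|^2\lesssim\frac1N+N^{2n+1}\big(\delta+\eta(Nr)\big).
\]
Given $\epsilon$, choose first $N$ large, and then $\delta$ and $r_0$ small.
This proves Proposition \ref{P:osc}, and completes the proof of Theorem
\ref{T:main}.\qed

\end{document}
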